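\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\title{Sharp paired comparison for Poisson equations\\ with mean-zero data in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ be the Dirichlet potential of a mean-zero source, and let $v,w$ be the ball potentials of the signed rearrangements of that source and of its negative. Bucur and Laugesen proved that $\norm u_p\le\max\{\norm v_p,\norm w_p\}$ in dimensions one and two, and that this inequality fails for finite $p$ in higher dimensions. Their planar theorem is shown here to be the case $n=2$ of the sharp inequality
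\[
 \norm{u_+}_p^r+\norm{u_-}_p^r\le\max\{\norm v_p^r,\norm w_p^r\},
 \qquad \frac1r=\frac1p-1+\frac2n>0,
\]
which holds for all $n\ge2$, in Euclidean space and on the sphere. It follows that the best constant in the comparison for $\norm u_p$ is $2^{\min\{1/p,\,1-2/n\}}$. This settles the range $1\le p<n/(n-2)$ that they left open. In hyperbolic space the best constant is $2^{1/p}$.

On the line, the plane and the two-sphere, the comparison is extended from powers to all nonnegative convex functions vanishing at zero, and the maximum is improved to a weighted average whose weights do not depend on the function.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Paired comparison theorems beyond the plane}

By how much can a sign-changing potential exceed both of its rearranged counterparts? And when it cannot exceed them, is that a special property of $L^p$ norms? Bucur and Laugesen \cite{BL} discovered that for mean-zero sources there is no excess in dimensions one and two, whereas in higher dimensions there can be. We determine the excess exactly. Their ``paired comparison'' turns out to persist in higher dimensions, with constant $1$, once the norms of the positive and negative parts are combined using the right exponent. In low dimensions we find that convexity is the only property of the power functions that matters.

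Let $\M$ be Euclidean space $\R^n$ with $n\ge1$, or the unit sphere $\Sph^n$ or hyperbolic space $\Hyp^n$ of curvature $-1$ with $n\ge2$. Consider a nonempty bounded open set $\Omega\subset\M$ with $|\Omega|<|\M|$, and a geodesic ball $B$ with $|B|=|\Omega|$. Given a real function $f$ on $\Omega$, write $f^*$ for the radially decreasing function on $B$ having the same distribution as $f$. The rearrangement is signed: no absolute value is taken.

\subsection*{Assumptions and results}

Throughout the paper,
\[
 f\in L^2(\Omega),\qquad \int_\Omega f\,dx=0,
\]
and $u\in H^1_0(\Omega)$ and $v,w\in H^1_0(B)$ are the weak solutions of
\begin{equation}\label{eq:pde}
 -\Delta u=f\ \text{ in }\Omega,\qquad
 -\Delta v=f^*\ \text{ in }B,\qquad
 -\Delta w=(-f)^*\ \text{ in }B.
\end{equation}
The potentials $v$ and $w$ are nonnegative. We put $u_\pm=\max(\pm u,0)$, and $\norm\cdot_p$ denotes the $L^p$ norm over the domain of the function concerned.

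Let $C_p(\M)$ be the least constant for which
\begin{equation}\label{eq:C}
 \norm u_p\le C_p(\M)\max\{\norm v_p,\norm w_p\}
\end{equation}
holds for all such $\Omega$ and $f$. The main theorem of \cite{BL} asserts that $C_p(\R)=C_p(\R^2)=1$ for $1\le p\le\infty$. For $n\ge3$ and finite $p$, the same paper shows $1<C_p(\R^n)\le2^{1/p}$, with equality on the right when $p\ge n/(n-2)$. The value for $1\le p<n/(n-2)$ is left open there, in the remark following Theorem~2. The authors also ask what happens in curved spaces.

Our first result carries their planar theorem to all higher dimensions and to the sphere. When $n=2$, interpret $n/(n-2)$ as $\infty$.

\begin{theorem}[Paired $L^p$ comparison in every dimension]\label{thm:main}
Let $\M=\R^n$ or $\Sph^n$, with $n\ge2$. Suppose $1\le p<n/(n-2)$ and define $r\in[p,\infty)$ by
\[
 \frac1r=\frac1p-1+\frac2n .
\]
Then the solutions of \eqref{eq:pde} satisfy
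\begin{equation}\label{eq:main}
 \norm{u_+}_p^r+\norm{u_-}_p^r\le\max\{\norm v_p^r,\norm w_p^r\}.
\end{equation}

Suppose equality holds, $f\not\equiv0$ and $(\M,p)\ne(\R^2,1)$. Then $\Omega$ is a ball up to a null set, and $u^*=v$ or $(-u)^*=w$. When $\M=\R^n$, moreover, $\Omega$ is a ball less a set of zero $H^1$-capacity, and $u=v$ or $u=-w$ after a translation.
\end{theorem}

If $n=2$ then $r=p$ and the left side of \eqref{eq:main} is $\norm u_p^p$, so that for $\M=\R^2$ we recover \cite[Theorem~1]{BL}. The additional equality cases for $(\R^2,1)$ are described in that theorem.

\begin{theorem}[Best constants]\label{thm:constants}
For $n\ge2$ and $1\le p\le\infty$,
\[
 C_p(\R^n)=C_p(\Sph^n)=2^{\min\{1/p,\;1-2/n\}},
 \qquad C_p(\Hyp^n)=2^{1/p}.
\]
Further, \eqref{eq:main} is sharp however its left side is divided between the two terms: in the setting of Theorem~\ref{thm:main}, for each $0<a<1$ there is a sequence of sets and sources along which $v=w$ and
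\begin{equation}\label{eq:arc}
 \norm{u_+}_p^r/\norm v_p^r\to a,\qquad
 \norm{u_-}_p^r/\norm v_p^r\to1-a .
\end{equation}
\end{theorem}

\begin{remark}[Three dimensions]
In $\R^3$ the best constant equals $2^{1/3}$ for every $1\le p\le3$. The upper bounds previously known were $2$ for $p=1$ and $2^{1/2}$ for $p=2$. For $p=2$, Theorem~\ref{thm:main} reads
\[
 \norm{u_+}_2^6+\norm{u_-}_2^6\le\max\{\norm v_2^6,\norm w_2^6\}.
\]
\end{remark}

\begin{remark}[The sign of the curvature matters]
In two dimensions the comparison holds with constant $1$ on the sphere, but in the hyperbolic plane it fails for each finite $p$.
\end{remark}

Next we strengthen the theorem of Bucur and Laugesen in its own dimensions.

\begin{theorem}[Paired comparison for convex functions]\label{thm:convex}
Let $\M=\R$, $\R^2$ or $\Sph^2$, and let $u,v,w$ solve \eqref{eq:pde}. There is a number $\theta\in[0,1]$, depending only on $\Omega$ and $f$, such that
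\begin{equation}\label{eq:average}
 \int_\Omega\Phi(|u|)\,dx\le\theta\int_B\Phi(v)\,dx+(1-\theta)\int_B\Phi(w)\,dx
\end{equation}
for every convex $\Phi:[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$. In particular,
\begin{equation}\label{eq:convexmax}
 \int_\Omega\Phi(|u|)\,dx\le\max\Bigl\{\int_B\Phi(v)\,dx,\int_B\Phi(w)\,dx\Bigr\}.
\end{equation}
\end{theorem}

\begin{remark}[Beyond powers]
Applying \eqref{eq:convexmax} to the dilates of $\Phi$ gives paired comparison for the Luxemburg norm of the Orlicz space $L^\Phi$. Even for $\Phi(z)=e^z-1$, one cannot obtain \eqref{eq:convexmax} by summing the $L^p$ inequalities, because the larger of $\norm v_p$ and $\norm w_p$ may change with $p$ \cite[Section~6.1]{BL}.
\end{remark}

\begin{remark}[Clamped plates]
If $u\in H^2_0(\Omega)$ then $f=-\Delta u$ has mean zero. The radial potentials $v,w\in H^2(B)$ have zero flux through $\partial B$, and so they lie in $H^2_0(B)$. Also $|\Delta u|$, $|\Delta v|$ and $|\Delta w|$ are equimeasurable. Hence, among sets $\Omega$ of given area in $\R^2$ or $\Sph^2$, the ball maximizes
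\[
 \sup\Bigl\{\int_\Omega\Phi(|u|)\,dx: u\in H^2_0(\Omega),\ \int_\Omega\Psi(|\Delta u|)\,dx\le1\Bigr\}
\]
for each $\Phi$ as in Theorem~\ref{thm:convex} and each Borel function $\Psi\ge0$. For power functions in the plane, see \cite{BL2} and also \cite{Leylekian26}. The quadratic case is due to Nadirashvili \cite{Nadirashvili} in the plane and Krist\'aly \cite{Kristaly} on the sphere.
\end{remark}

\subsection*{Future directions}

We do not know the sharp analogue of Theorem~\ref{thm:convex} for $n\ge3$. The clamped $L^2$ comparison in three dimensions conjectured in \cite[Section~10]{BL} is not resolved here, since our arguments use no information about the normal derivative beyond its mean.

\subsection*{Outline of the paper}

Sections~\ref{sec:notation} and~\ref{sec:nodal} recall the reduction to one variable, in a form that covers all three geometries. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and the best constants are deduced in Section~\ref{sec:constants}. Section~\ref{sec:convex} proves Theorem~\ref{thm:convex} and can be read directly after Section~\ref{sec:nodal}.

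\subsection*{Paired comparison literature, and how this work differs}

The framework is that of Bucur and Laugesen \cite{BL}. Following Talenti \cite{Talenti76,Talenti81}, they symmetrize on each nodal set, obtaining two balls with volume fractions $a$ and $1-a$. They then vary $a$ while holding the rearranged source fixed, and show that the extreme case occurs at $a=0$ or $1$. We also borrow the central idea of their Lemma~10, where a supporting line and Chebyshev's inequality show, in the plane, that a ratio of moments of order $q\ge1$ increases with $a$. The concentrating examples in Section~\ref{sec:constants} are modeled on theirs, and the lower bound $C_p(\R^n)\ge2^{1-2/n}$ for $p<n/(n-2)$ can already be read from \cite[Section~9]{BL}.

Three ingredients are new. First, the functional of \cite{BL} can have an interior maximum when $n\ge3$. We raise each of its two terms to the power $r/p$, which cancels from the derivative the dimensional weight responsible for that failure. Second, we prove that the moment ratio increases for every order $q>0$ with $q<n/(n-2)$, in all dimensions and in the presence of an increasing weight. Orders below $1$ cannot be avoided, because the proof uses $q=p-1$, and $p<2$ whenever $n\ge4$. Third, moments are unavailable for general convex functions. In their place we prove a differential inequality for distribution functions, with one multiplier serving at all levels.

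\subsection*{Other related literature}

Fontana and Morpurgo \cite{FM} split a compactly supported function into its positive and negative parts and bound the rearrangement of its modulus by $2^{-2/n}\norm{\Delta u}_1$ times the Green function of $B$ with pole at the center. In the notation below, this amounts to replacing $F$ by a constant, its maximum. The factor $2^{1-2/n}$ thus appears already in their work, but the comparison there retains only the $L^1$ norm of the source. The planar $L^1$ comparison for clamped functions is due to Leylekian \cite{LeylekianThesis}; see also \cite[Theorem~5.2]{ABLL}.

Talenti's nodal reduction underlies the proofs of Rayleigh's plate conjecture in dimensions two and three \cite{Nadirashvili,AB}. Dimensions four and five are treated in the recent preprints \cite{DSZ,Suragan}. Those works concern the first eigenvalue, and do not prescribe the distribution of the source.

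\section{Notation and definitions}\label{sec:notation}

We keep the notation of \cite{BL} where possible. The words ``increasing'' and ``decreasing'' are meant in the weak sense. All the inequalities are trivial when $f\equiv0$, and so we assume $f\not\equiv0$. Write $A=|\Omega|$, and for $0\le a\le1$ write
\[
 b=1-a .
\]

\subsection*{Integrated rearrangement and supporting lines}

Let $f^\downarrow$ be the decreasing rearrangement of $f$ on $(0,1)$ with respect to the measure $dx/A$, and set
\[
 F(t)=\int_0^tf^\downarrow(s)\,ds,\qquad \widetilde F(t)=F(1-t).
\]
The function $F$ is continuous and concave on $[0,1]$, vanishes at both ends, and is positive in between. Since $f$ has mean zero, changing $f$ to $-f$ changes $F$ to $\widetilde F$. The Hardy--Littlewood inequality says
\begin{equation}\label{eq:HL}
 \int_Ef\,dx\le A\,F(|E|/A)\qquad\text{for measurable }E\subset\Omega.
\end{equation}

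For each $0<a<1$, concavity provides a number $\sigma$ such that
\begin{equation}\label{eq:line}
 F(s)\le F(a)L(s)\quad\text{on }[0,1],\qquad\text{where } L(s)=1+\sigma(s-a).
\end{equation}
Then $L>0$ on $(0,1)$, and so $-1/b\le\sigma\le1/a$. Note that
\begin{equation}\label{eq:linesides}
 L(as)=1-\sigma a(1-s),\qquad L(1-bs)=1+\sigma b(1-s).
\end{equation}

\subsection*{Radial potentials}

Let $I(s)$ be the perimeter of a geodesic ball of volume $s$ in $\M$, and put $K(s)=A^2/I(As)^2$ for $0<s\le1$. For $0\le c\le1$ define
\[
 V_c(t)=\int_t^cF(s)K(s)\,ds,\qquad
 W_c(t)=\int_t^c\widetilde F(s)K(s)\,ds,\qquad 0<t\le c,
\]
and extend both functions by zero to $c<t\le1$. They increase with $c$.

The solution $v$ is radial, by uniqueness. Regard it as a function of the volume fraction $t$ of the concentric ball through the given point. The flux of $-\nabla v$ through the boundary of that ball is $-v'(t)I(At)^2/A$, and by \eqref{eq:pde} it equals $AF(t)$. Hence
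\begin{equation}\label{eq:profiles}
 v=V_1(t)\qquad\text{and likewise}\qquad w=W_1(t).
\end{equation}

\subsection*{The weight $\rho$}

For $\M=\R^n$ or $\Sph^n$ with $n\ge2$, write
\[
 \gamma=1-\frac2n\in[0,1),\qquad K(s)=\rho(s)s^{-1-\gamma}.
\]
In $\R^n$ the weight $\rho$ is a positive constant. On $\Sph^n$ it is continuous, positive and strictly increasing on $[0,1]$. Indeed, if the cap of radius $d$ has volume $s$, then $I(s)^{n/(n-1)}/s$ is a dimensional constant times
\[
 \frac{\int_0^d\cos\vartheta\,\sin^{n-1}\vartheta\,d\vartheta}{\int_0^d\sin^{n-1}\vartheta\,d\vartheta},
\]
and this average of the cosine decreases strictly from $1$ to $0$ as $d$ goes from $0$ to $\pi$. The same formula shows that $\rho(s)/\rho(0)\to1$ uniformly on $[0,1]$ as $A\to0$.

\section{Nodal comparison in the three geometries}\label{sec:nodal}

Let $\alpha=|\{u>0\}|/A$ and $\beta=|\{u<0\}|/A$, so that $\alpha+\beta\le1$. Write $U_\pm$ for the decreasing rearrangements of $u_\pm$ on $(0,1)$. The next lemma is Talenti's estimate, stated for $\R^n$ in \cite[Lemma~6]{BL}. We recall the proof because we need it in curved spaces too. It uses the classical isoperimetric inequality in $\M$: a set of finite volume $s$ has perimeter at least $I(s)$, with equality only if it is a geodesic ball up to a null set.

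\begin{lemma}[Talenti's estimate on each nodal set]\label{lem:nodal}
One has $U_+\le V_\alpha$ and $U_-\le W_\beta\le W_{1-\alpha}$ on $(0,1)$. If $U_+=V_1$ almost everywhere, then $\Omega$ is a ball up to a null set.
\end{lemma}

\begin{proof}
Extend $u$ by zero and let $\mu(\tau)=|\{u>\tau\}|/A$ for $0<\tau<\operatorname{ess\,sup}u$. Testing the equation with $\min\{(u-\tau)_+,h\}/h$ gives
\[
 \lim_{h\downarrow0}\frac1h\int_{\{\tau<u\le\tau+h\}}|\nabla u|^2\,dx=\int_{\{u>\tau\}}f\,dx\le AF(\mu(\tau)),
\]
by \eqref{eq:HL}. The isoperimetric inequality, the coarea formula and Cauchy--Schwarz therefore yield
\begin{equation}\label{eq:chain}
 I(A\mu(\tau))^2\le\operatorname{Per}(\{u>\tau\})^2\le A^2F(\mu(\tau))\,(-\mu'(\tau))
\end{equation}
for almost every $\tau$. Thus the nonnegative increasing function $\tau\mapsto V_\alpha(\mu(\tau))$ has derivative at least $1$ almost everywhere, and so $\tau\le V_\alpha(\mu(\tau))$. If $0<\tau<U_+(t)$ then $\mu(\tau)\ge t$, and hence $\tau\le V_\alpha(t)$. This proves $U_+\le V_\alpha$. Applying the result to $-u$ gives $U_-\le W_\beta$.

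If $U_+=V_1$ then $\alpha=1$ and $V_1(\mu(\tau))=\tau$, which forces equality throughout \eqref{eq:chain}. Almost every superlevel set is then a ball up to a null set. These balls are nested, and as $\tau\downarrow0$ they increase to a ball that agrees almost everywhere with $\Omega$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} --- comparison in every dimension}\label{sec:main}

In this section $\M=\R^n$ or $\Sph^n$ with $n\ge2$. The hypotheses on the exponents say that $p\ge1$, $\gamma p<1$ and $r=p/(1-\gamma p)$. We first differentiate the moments of the potentials with respect to $a$, then show that a ratio of moments increases, and finally deduce an endpoint inequality.

\subsection{Rescaled profiles and their moments}

For $0<a,t<1$ put
\begin{align*}
 P_a(t)&=a^\gamma V_a(at)=\int_t^1F(as)\rho(as)s^{-1-\gamma}\,ds,\\
 Q_a(t)&=b^\gamma W_b(bt)=\int_t^1F(1-bs)\rho(bs)s^{-1-\gamma}\,ds .
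\end{align*}
We shall compare these with the profiles generated by affine functions,
\[
 Z_\lambda(t)=\int_t^1\bigl(1+\lambda(1-s)\bigr)s^{-1-\gamma}\,ds,\qquad\lambda\ge-1 .
\]
Here $Z_0(t)=(t^{-\gamma}-1)/\gamma$, or $\log(1/t)$ when $\gamma=0$. Each of the functions $Y=P_a,Q_a,Z_\lambda$ satisfies
\begin{equation}\label{eq:bounds}
 c\,(1-t)\le Y(t)\le C\,Z_0(t),\qquad0<t<1,
\end{equation}
with positive constants that are locally uniform in $a\in(0,1)$. Hence the moments
\[
 M_q(Y)=\int_0^1Y(t)^q\,dt
\]
are finite whenever $q>-1$ and $\gamma q<1$, and they are continuous in $a$ by dominated convergence.

For $q>0$ with $\gamma q<1$, define
\[
 N_q(a)=\int_0^aV_a^q\,dt=a^{1-\gamma q}M_q(P_a),\qquad
 \widetilde N_q(b)=\int_0^bW_b^q\,dt=b^{1-\gamma q}M_q(Q_a).
\]
The integrals are finite for $0\le a\le1$. Since $V_a(t)^q=q\int_t^aV_s(t)^{q-1}F(s)K(s)\,ds$, Tonelli's theorem gives
\[
 N_q(a)=q\int_0^aF(s)K(s)\,s^{1-\gamma(q-1)}M_{q-1}(P_s)\,ds,
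\]
and similarly for $\widetilde N_q$. Therefore both functions are continuous and strictly increasing on $[0,1]$, and are $C^1$ on $(0,1)$ with
\begin{equation}\label{eq:Nprime}
 N_q'(a)=qF(a)\rho(a)a^{-\gamma q}M_{q-1}(P_a),\qquad
 \widetilde N_q'(b)=qF(a)\rho(b)b^{-\gamma q}M_{q-1}(Q_a).
\end{equation}

\subsection{Moment ratios of every positive order}

Fix $q>0$ with $\gamma q<1$. For positive functions $g$ and $Y$ on $(0,1)$, write
\[
 T_g(Y)=\frac{\int_0^1g\,Y^{q-1}\,dt}{\int_0^1Y^q\,dt},\qquad
 T(Y)=T_1(Y)=\frac{M_{q-1}(Y)}{M_q(Y)}.
\]
The following lemma is a weighted form, valid for all $q>0$, of a step in \cite[Lemma~10]{BL}.

\begin{lemma}[Comparison of moment quotients]\label{lem:tilt}
Let $g,Y,Z$ be positive and continuous on $(0,1)$, with $g$ bounded and with $Y$ and $Z$ satisfying bounds of the form \eqref{eq:bounds}. If $Y\le Z$ and both $Y/Z$ and $g/Z$ are increasing, then $T_g(Y)\ge T_g(Z)$. The inequality is strict unless $Y\equiv Z$.
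\end{lemma}

\begin{proof}
We have
\[
 T_g(Y)=\frac{\int(g/Y)\,Y^q}{\int Y^q}
 \ge\frac{\int(g/Z)\,(Y/Z)^q\,Z^q}{\int(Y/Z)^q\,Z^q}
 \ge\frac{\int(g/Z)\,Z^q}{\int Z^q}=T_g(Z).
\]
The first inequality holds because $g/Y\ge g/Z$, and it is strict unless $Y\equiv Z$. The second is Chebyshev's integral inequality for the increasing functions $g/Z$ and $(Y/Z)^q$ and the finite measure $Z^q\,dt$.
\end{proof}

To check the monotonicity hypotheses we use an elementary fact about averages. If $\omega>0$ and $\chi$ is increasing on $(0,1)$, then
\begin{equation}\label{eq:tail}
 t\longmapsto\int_t^1\chi\omega\,ds\Big/\int_t^1\omega\,ds\quad\text{is increasing.}
\end{equation}

\begin{lemma}[Affine profiles]\label{lem:affine}
If $0<a<1$ and $-1/b\le\sigma\le1/a$, then
\[
 b\,T(Z_{-\sigma a})+a\,T(Z_{\sigma b})\ge\frac{1-\gamma q}{q}.
\]
\end{lemma}

\begin{proof}
Let $g(t)=Z_{-1}(t)=\int_t^1s^{-\gamma}\,ds$, which is bounded. For $\lambda\ge-1$ we have
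\[
 -tZ_\lambda'(t)=\bigl(1+\lambda(1-t)\bigr)t^{-\gamma}=1+\gamma Z_\lambda(t)+\lambda g(t),
\]
because the last two expressions have the same derivative and agree at $t=1$. Now $tZ_\lambda(t)^q$ tends to zero at both ends of $(0,1)$, by \eqref{eq:bounds}. Integration by parts therefore gives
\[
 M_q(Z_\lambda)=q\int_0^1Z_\lambda^{q-1}\bigl(1+\gamma Z_\lambda+\lambda g\bigr)\,dt,
 \qquad\text{that is,}\qquad
 T(Z_\lambda)=\frac{1-\gamma q}q-\lambda\,T_g(Z_\lambda).
\]
Consequently
\[
 b\,T(Z_{-\sigma a})+a\,T(Z_{\sigma b})-\frac{1-\gamma q}q
 =ab\,\sigma\bigl[T_g(Z_{-\sigma a})-T_g(Z_{\sigma b})\bigr].
\]
The right side is nonnegative, for either sign of $\sigma$, provided $T_g(Z_\lambda)$ decreases with $\lambda$.

So let $-1\le\lambda\le\lambda'$. Clearly $Z_\lambda\le Z_{\lambda'}$. The quotient $(1+\lambda(1-s))/(1+\lambda'(1-s))$ increases with $s$, and hence $Z_\lambda/Z_{\lambda'}$ is increasing by \eqref{eq:tail}. Taking $\lambda=-1$ shows that $g/Z_{\lambda'}$ is increasing too. Lemma~\ref{lem:tilt} gives $T_g(Z_\lambda)\ge T_g(Z_{\lambda'})$, as required.
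\end{proof}

\begin{lemma}[Moment ratios increase]\label{lem:ratio}
If $q>0$ and $\gamma q<1$, then $R_q(a)=M_q(P_a)/M_q(Q_a)$ is strictly increasing on $(0,1)$.
\end{lemma}

\begin{proof}
Fix $a\in(0,1)$ and normalize the profiles by setting
\[
 Y_+=\frac{P_a}{F(a)\rho(a)},\qquad Y_-=\frac{Q_a}{F(a)\rho(b)} .
\]
Since $T$ is homogeneous of degree $-1$, formula \eqref{eq:Nprime} yields
\[
 a\frac d{da}\log M_q(P_a)=qT(Y_+)-(1-\gamma q),\qquad
 -b\frac d{da}\log M_q(Q_a)=qT(Y_-)-(1-\gamma q).
\]
Thus
\begin{equation}\label{eq:logR}
 ab\,(\log R_q)'(a)=q\bigl[b\,T(Y_+)+a\,T(Y_-)\bigr]-(1-\gamma q).
\end{equation}

Take the supporting line \eqref{eq:line} at $a$. For every constant $c$ the function $F-cL$ is concave, and so the superlevel sets of $F/L$ in $(0,1)$ are intervals. As $F/L$ is largest at $a$, it increases on $(0,a]$ and decreases on $[a,1)$. Since $\rho$ is increasing, the functions
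\[
 \chi_+(s)=\frac{F(as)}{F(a)L(as)}\,\frac{\rho(as)}{\rho(a)},\qquad
 \chi_-(s)=\frac{F(1-bs)}{F(a)L(1-bs)}\,\frac{\rho(bs)}{\rho(b)}
\]
increase on $(0,1)$ and take values in $(0,1]$. By \eqref{eq:linesides}, the profiles $Y_+$ and $Y_-$ are obtained from $Z_{-\sigma a}$ and $Z_{\sigma b}$ by inserting the factors $\chi_+$ and $\chi_-$ into the respective integrands. Hence \eqref{eq:tail} and Lemma~\ref{lem:tilt} with $g=1$ give
\[
 T(Y_+)\ge T(Z_{-\sigma a}),\qquad T(Y_-)\ge T(Z_{\sigma b}).
\]
At least one of these inequalities is strict. Otherwise $\chi_+\equiv\chi_-\equiv1$, and then $F=F(a)L$ would be affine, contrary to $F(0)=F(1)=0<F(a)$. Lemma~\ref{lem:affine} now shows that \eqref{eq:logR} is positive.
\end{proof}

\subsection{The endpoint inequality}

Define
\[
 G_p(a)=N_p(a)^{r/p}+\widetilde N_p(1-a)^{r/p},\qquad0\le a\le1 .
\]
The exponent is suggested by the model case of constant $F$ and $\rho$, in which $N_p(a)^{r/p}$ is proportional to $a$ and so $G_p$ is constant.

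\begin{lemma}[Endpoint maximum in every dimension]\label{lem:endpoint}
For $0<a<1$ one has
\[
 G_p(a)\le\max\{G_p(0),G_p(1)\},
\]
with strict inequality unless $(\M,p)=(\R^2,1)$.
\end{lemma}

\begin{proof}
We have $r/p-1=\gamma r$ and $(1-\gamma p)\gamma r=\gamma p$. Hence
\[
 N_p(a)^{r/p-1}=a^{\gamma p}M_p(P_a)^{\gamma r},
\]
and this power of $a$ cancels the one in \eqref{eq:Nprime}. The same happens for $\widetilde N_p$, so that
\[
 G_p'(a)=rF(a)\Bigl[\rho(a)M_p(P_a)^{\gamma r}M_{p-1}(P_a)-\rho(b)M_p(Q_a)^{\gamma r}M_{p-1}(Q_a)\Bigr].
\]
Thus $G_p'(a)$ has the sign of
\begin{equation}\label{eq:sign}
 \frac{\rho(a)}{\rho(1-a)}\,R_p(a)^{\gamma r}\,R_{p-1}(a)-1,
\end{equation}
where $R_0=1$. The three factors are positive and increasing, by Lemma~\ref{lem:ratio} and the monotonicity of $\rho$. The first increases strictly on the sphere, the second when $n\ge3$, and the third when $p>1$.

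If $(\M,p)=(\R^2,1)$ then \eqref{eq:sign} vanishes identically, and the continuous function $G_p$ is constant. In every other case \eqref{eq:sign} is strictly increasing. Then for each $a\in(0,1)$, either $G_p'>0$ on $(a,1)$ or $G_p'<0$ on $(0,a)$, and so $G_p(a)<G_p(1)$ or $G_p(a)<G_p(0)$.
\end{proof}

\subsection*{Completing the proof}

Lemmas~\ref{lem:nodal} and~\ref{lem:endpoint} give
\begin{equation}\label{eq:final}
 A^{-r/p}\bigl(\norm{u_+}_p^r+\norm{u_-}_p^r\bigr)
 \le N_p(\alpha)^{r/p}+\widetilde N_p(\beta)^{r/p}
 \le G_p(\alpha)\le\max\{G_p(0),G_p(1)\}.
\end{equation}
By \eqref{eq:profiles}, $G_p(1)=A^{-r/p}\norm v_p^r$ and $G_p(0)=A^{-r/p}\norm w_p^r$. This proves \eqref{eq:main}.

\subsection*{Equality in Theorem~\ref{thm:main}}

Suppose equality holds throughout \eqref{eq:final} and $(\M,p)\ne(\R^2,1)$. Lemma~\ref{lem:endpoint} forces $\alpha\in\{0,1\}$. If $\alpha=0$ then $\beta=1$, because $\widetilde N_p$ is strictly increasing. After changing the sign of $f$ if necessary, we may therefore assume $\alpha=1$. Then $U_+\le V_1$ and the two functions have the same finite $L^p$ norm. Hence $U_+=V_1$, which means $u^*=v$, and $\Omega$ is a ball up to a null set by Lemma~\ref{lem:nodal}.

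In $\R^n$ we may also invoke \cite[Lemma~7]{BL}. It states that if $f\not\equiv0$ has mean zero, $\alpha=1$ and $U_+=V_1$, then $\Omega$ is a ball less a set of zero $H^1$-capacity and $u$ is a translate of $v$. This gives the last assertion of the theorem. \qed

\section{Proof of Theorem~\ref{thm:constants} --- best constants}\label{sec:constants}

\subsection*{Upper bounds}

In each geometry, Lemma~\ref{lem:nodal} implies $\norm{u_+}_p\le\norm v_p$ and $\norm{u_-}_p\le\norm w_p$. Hence $C_p(\M)\le2^{1/p}$, just as in \cite[Section~7]{BL}. In $\R^n$ and $\Sph^n$ with $p<\infty$ and $\gamma p<1$, H\"older's inequality for sums and Theorem~\ref{thm:main} give the better estimate
\[
 \norm u_p=\bigl(\norm{u_+}_p^p+\norm{u_-}_p^p\bigr)^{1/p}
 \le2^{1/p-1/r}\bigl(\norm{u_+}_p^r+\norm{u_-}_p^r\bigr)^{1/r}
 \le2^\gamma\max\{\norm v_p,\norm w_p\}.
\]

\subsection*{Concentrating examples}

Taking $\Omega=B$ and a nonzero source with $f=f^*=(-f)^*$ shows $C_\infty(\M)\ge1$. From now on let $p<\infty$.

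Fix $0<a<1$ and $0<\varepsilon<\min\{a,b\}$. Let $\Omega$ consist of two disjoint geodesic balls with volumes $aA$ and $bA$. Put $f=1/\varepsilon$ on the concentric ball of volume $\varepsilon A$ in the first component, $f=-1/\varepsilon$ on the concentric ball of volume $\varepsilon A$ in the second, and $f=0$ elsewhere. Then
\[
 F(t)=\widetilde F(t)=F_\varepsilon(t):=\min\{t/\varepsilon,\,1,\,(1-t)/\varepsilon\},
\]
and so $v=w$. The flux computation that gave \eqref{eq:profiles} shows that $u_+$ and $u_-$ have radial profiles $V_a$ and $V_b$.

We first pass to a limit in $A$, with $\varepsilon$ fixed. In $\R^n$, the kernel $K$ is already a multiple of $s^{-1-\gamma}$. On $\Sph^n$ let $A\to0$, so that $s^{1+\gamma}K(s)/\rho(0)\to1$ uniformly. In $\Hyp^n$, a ball of radius $d$ has ratio of perimeter to volume equal to $\sinh^{n-1}d\,/\int_0^d\sinh^{n-1}\vartheta\,d\vartheta$. This ratio is at least $n-1$ and tends to $n-1$ as $d\to\infty$. Hence $(n-1)^2s^2K(s)$ is at most $1$ and tends to $1$ as $A\to\infty$.

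Set $\delta=\gamma$ for $\R^n$ and $\Sph^n$, and $\delta=1$ for $\Hyp^n$. Since $F_\varepsilon(s)\le s/\varepsilon$, the correspondingly normalized potentials are bounded by a fixed multiple of $\log(1/t)$. Dominated convergence gives
\[
 \frac{\norm{u_+}_p^p}{\norm v_p^p}\to\frac{\Lambda_\varepsilon(a)}{\Lambda_\varepsilon(1)},\qquad
 \frac{\norm{u_-}_p^p}{\norm v_p^p}\to\frac{\Lambda_\varepsilon(b)}{\Lambda_\varepsilon(1)},\qquad\text{where}\quad
 \Lambda_\varepsilon(c)=\int_0^c\Bigl(\int_t^cF_\varepsilon(s)s^{-1-\delta}\,ds\Bigr)^pdt .
\]

Now let $\varepsilon\downarrow0$, so that $F_\varepsilon\uparrow1$ on $(0,1)$.

If $\delta p<1$, then monotone convergence and scaling show that $\Lambda_\varepsilon(c)/\Lambda_\varepsilon(1)\to c^{1-\gamma p}=c^{p/r}$. A diagonal sequence therefore satisfies \eqref{eq:arc}. Choosing $a=1/2$ gives $\norm u_p/\norm v_p\to2^\gamma$.

If $\delta p\ge1$, then $\Lambda_\varepsilon(1)\to\infty$, while Minkowski's inequality gives
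\[
 0\le\Lambda_\varepsilon(1)^{1/p}-\Lambda_\varepsilon(c)^{1/p}\le\int_c^1s^{-1-\delta}\,ds .
\]
Thus $\Lambda_\varepsilon(c)/\Lambda_\varepsilon(1)\to1$ for $c=a,b$, and $\norm u_p/\norm v_p\to2^{1/p}$ along a diagonal sequence.

In both cases the limit matches the upper bound. \qed

\section{Proof of Theorem~\ref{thm:convex} --- convex functions}\label{sec:convex}

Now let $\M=\R$, $\R^2$ or $\Sph^2$. We work first with the cone $\mathcal P$ of finite sums
\[
 \Phi(z)=\sum_jc_j(z-\tau_j)_+,\qquad c_j\ge0,\quad\tau_j\ge0,
\]
and seek an endpoint maximum for
\[
 J_\Phi(a)=\int_0^a\Phi(V_a)\,dt+\int_0^b\Phi(W_b)\,dt,\qquad0\le a\le1 .
\]

\subsection{Distribution functions}

For $0<a<1$ and $\tau\ge0$, define $x=x(a,\tau)$ and $y=y(a,\tau)$ in $[0,1]$ by
\[
 ax=|\{t:V_a(t)>\tau\}|,\qquad by=|\{t:W_b(t)>\tau\}|,
\]
and put
\[
 \xi=aK(a)\,x,\qquad\eta=bK(b)\,y .
\]
Thus $V_a(ax)=\tau$ if $\tau<V_a(0+)$, and $x=0$ otherwise. Equivalently, $ax$ is the value at $V_1(a)+\tau$ of the inverse function of $V_1$, extended by zero beyond $V_1(0+)$. Since $V_1'<0$ on $(0,1)$, the function $a\mapsto x(a,\tau)$ is continuous, and is $C^1$ except possibly at the single point where $V_a(0+)=\tau$. The same remarks apply to $y$.

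Integrating the identity $(V_a(t)-\tau)_+=\int_t^a\mathbf1_{\{V_s(t)>\tau\}}F(s)K(s)\,ds$ over $0<t<a$ gives
\[
 \int_0^a(V_a-\tau)_+\,dt=\int_0^aF(s)\,\xi(s,\tau)\,ds,
\]
and there is a similar formula for $W_b$. The integrand on the right is bounded, because $sK(s)$ is bounded when $n\le2$. So for $\Phi\in\mathcal P$ the function $J_\Phi$ is continuous on $[0,1]$, and on $(0,1)$ it satisfies
\begin{equation}\label{eq:Jprime}
 J_\Phi'(a)=F(a)D(a),\qquad D(a)=\sum_jc_j\,(\xi-\eta)(a,\tau_j).
\end{equation}

\subsection{One multiplier for all levels}

The next lemma is the key step in two dimensions. Its point is that $\kappa$ does not depend on $\tau$, which permits summation over the levels $\tau_j$.

\begin{lemma}[Differential inequality]\label{lem:multiplier}
Let $\M=\R^2$ or $\Sph^2$. For each $0<a<1$ there is a number $\kappa$ with $|\kappa|\le1/(ab)$ such that
\begin{equation}\label{eq:multiplier}
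 \partial_a(\xi-\eta)\ge\kappa\,(\xi-\eta)
\end{equation}
for every $\tau\ge0$ other than $V_a(0+)$ and $W_b(0+)$.
\end{lemma}

\begin{proof}
We have $I(s)^2=4\pi s$ in the plane and $I(s)^2=s(4\pi-s)$ on the sphere. After moving a constant factor from $K$ to $F$, which does not affect \eqref{eq:multiplier}, we may assume
\[
 sK(s)=\rho(s)=\frac1{1-ks},
\]
where $k=0$ in the plane and $k=A/4\pi\in(0,1)$ on the sphere. Then $\xi=\rho(a)x$, $\eta=\rho(b)y$ and $\rho'=k\rho^2$.

Take the supporting line \eqref{eq:line} at $a$. Replacing $(F,a)$ by $(\widetilde F,b)$ reverses the sign of $\sigma$, exchanges $\xi$ with $\eta$, and turns \eqref{eq:multiplier} into the same inequality with $-\kappa$ in place of $\kappa$. We may therefore suppose $0\le\sigma\le1/a$.

\smallskip\noindent
\emph{Derivative bounds.} When $x>0$, differentiation of $V_a(ax)=\tau$ gives the first formula below, and when $y>0$, differentiation of $W_b(by)=\tau$ gives the second:
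\begin{equation}\label{eq:xy}
 \partial_ax=\frac xa\Bigl[\frac{F(a)\rho(a)}{F(ax)\rho(ax)}-1\Bigr],\qquad
 -\partial_ay=\frac yb\Bigl[\frac{F(a)\rho(b)}{F(1-by)\rho(by)}-1\Bigr].
\end{equation}
The weight $\rho$ is increasing, and $F(a)/F\ge1/L\ge2-L$ on $(0,1)$. Hence by \eqref{eq:linesides},
\begin{equation}\label{eq:xybounds}
 \partial_ax\ge\sigma x(1-x),\qquad-\partial_ay\ge-\sigma y(1-y).
\end{equation}
If $x=0$ then $\tau>V_a(0+)$ and $\partial_ax=0$, and similarly for $y$, so that \eqref{eq:xybounds} holds in these cases too. Writing $m=\rho(a)/\rho(b)$, we have
\begin{equation}\label{eq:E}
 \partial_a(\xi-\eta)=E+\rho(a)\,\partial_ax-\rho(b)\,\partial_ay,
 \qquad E=k\rho(a)\Bigl(\xi+\frac\eta m\Bigr)\ge0 .
\end{equation}

\smallskip\noindent
\emph{Choice of multiplier.} By concavity and because $F(1)=0$, the set of $s\in[0,1]$ with $F(1-bs)\ge F(a)$ is an interval $[y_0,1]$, where $0<y_0\le1$. Define
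\[
 \tau_*=W_b(by_0),\qquad x_0=x(a,\tau_*),\qquad\kappa=\sigma(1-x_0)\in[0,1/a].
\]

\smallskip\noindent
\emph{High levels.} Suppose $\tau>\tau_*$. Then $x\le x_0$ and $y<y_0$. Thus $F(1-by)<F(a)$, and so $-\partial_ay\ge0$, by \eqref{eq:xy} if $y>0$ and trivially if $y=0$. Therefore
\[
 \partial_a(\xi-\eta)\ge\sigma(1-x)\xi\ge\kappa\xi\ge\kappa(\xi-\eta).
\]

\smallskip\noindent
\emph{Low levels.} Suppose $0\le\tau\le\tau_*$, so that $x\ge x_0$ and $y\ge y_0>0$. By \eqref{eq:xybounds} and \eqref{eq:E},
\begin{equation}\label{eq:low}
 \partial_a(\xi-\eta)\ge E+\sigma\bigl[\xi(1-x)-\eta(1-y)\bigr].
\end{equation}
We have $F\le F(a)$ on $(0,a)$ because $\sigma\ge0$, and $\widetilde F\ge F(a)$ on $(by,b)$ because $y\ge y_0$. If $x>0$, it follows that
\[
 \log\Bigl(1+\rho(a)\frac{1-x}x\Bigr)=\int_{ax}^aK\,ds\ \ge\ \frac\tau{F(a)}\ \ge\ \int_{by}^bK\,ds=\log\Bigl(1+\rho(b)\frac{1-y}y\Bigr).
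\]
Hence
\begin{equation}\label{eq:odds}
 m(1-x)y\ge(1-y)x,
\end{equation}
which is also true when $x=0$. In particular,
\begin{equation}\label{eq:implication}
 m\le1\quad\Longrightarrow\quad x\le y .
\end{equation}

\smallskip\noindent
{\bf Case 1: $\xi\le\eta$,} that is, $mx\le y$. Here $x\le y$: this is immediate if $m>1$, and otherwise it is \eqref{eq:implication}. Thus $0\le x-x_0\le y-x_0$, and \eqref{eq:low} gives
\[
 \partial_a(\xi-\eta)-\kappa(\xi-\eta)\ge\sigma\bigl[\eta(y-x_0)-\xi(x-x_0)\bigr]\ge0 .
\]
In the plane $m=1$, so only this case occurs and the proof is finished.

\smallskip\noindent
{\bf Case 2: $\xi>\eta$,} that is, $mx>y$. Now $m>1$ by \eqref{eq:implication}. The bracket in \eqref{eq:low} is nonnegative. This is clear if $x\le y$, and if $x>y$ then \eqref{eq:odds} gives
\[
 mx(1-x)\ge\frac{x^2}y(1-y)\ge y(1-y).
\]
Since $\kappa\le1/a$, it remains to prove $aE\ge\xi-\eta$.

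From \eqref{eq:odds} we get $x\le my-(m-1)xy\le my$, and hence $\eta\ge\xi/m^2$. Also $m-1=k(a-b)\rho(a)\le ka\rho(a)$, so that $aE\ge(m-1)(\xi+\eta/m)$. Consequently
\[
 aE-(\xi-\eta)\ge(m-2)\xi+\Bigl(2-\frac1m\Bigr)\eta
 \ge\Bigl(m-2+\frac{2m-1}{m^3}\Bigr)\xi
 =\frac{(m-1)^3(m+1)}{m^3}\,\xi\ge0 .\qedhere
\]
\end{proof}

\begin{lemma}[Endpoint maximum for convex functions]\label{lem:convexendpoint}
If $\M=\R$, $\R^2$ or $\Sph^2$ and $\Phi\in\mathcal P$, then $J_\Phi(a)\le\max\{J_\Phi(0),J_\Phi(1)\}$ for $0\le a\le1$.
\end{lemma}

\begin{proof}
We claim that if the continuous function $D$ in \eqref{eq:Jprime} is positive at some point $a_0$, then it is positive on $[a_0,1)$. The claim implies that $J_\Phi$ first decreases and then increases, with either phase possibly absent, and so it proves the lemma.

When $\M=\R$, the kernel $K$ is constant. The measure $ax$ increases with $a$ while $by$ decreases. Hence $D$ is increasing and the claim holds.

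In two dimensions, multiply \eqref{eq:multiplier} at the level $\tau_j$ by $c_j$ and sum over $j$. This gives $D'\ge-|D|/(ab)$ outside a finite subset of $(0,1)$. Since $\log(a/b)$ has derivative $1/(ab)$, the continuous function $(a/b)D(a)$ increases on every interval where $D>0$. Thus $D$ cannot have a first zero in $(a_0,1)$, and the claim follows.
\end{proof}

\subsection*{Completing the proof}

For $\Phi\in\mathcal P$, Lemma~\ref{lem:nodal} gives $\int_\Omega\Phi(|u|)\,dx\le AJ_\Phi(\alpha)$. By \eqref{eq:profiles}, $AJ_\Phi(1)=\int_B\Phi(v)\,dx$ and $AJ_\Phi(0)=\int_B\Phi(w)\,dx$. So Lemma~\ref{lem:convexendpoint} proves \eqref{eq:convexmax} for these $\Phi$, and all the integrals involved are finite. In other words, the convex cone
\[
 \Bigl\{\Bigl(\int_B\Phi(v)\,dx-\int_\Omega\Phi(|u|)\,dx,\ \int_B\Phi(w)\,dx-\int_\Omega\Phi(|u|)\,dx\Bigr):\Phi\in\mathcal P\Bigr\}\subset\R^2
\]
does not meet the open negative quadrant. Some nonzero linear functional is therefore nonnegative on the cone and nonpositive on the quadrant. Its coefficients are nonnegative, and we normalize them to be $\theta$ and $1-\theta$. This proves \eqref{eq:average} for all $\Phi\in\mathcal P$ at once.

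Finally, let $\Phi\ge0$ be any convex function with $\Phi(0)=0$, and let $\ell_1,\ell_2,\dots$ be supporting lines to $\Phi$ at the positive rationals. The functions $\max\{0,\ell_1,\dots,\ell_j\}$ belong to $\mathcal P$ and increase pointwise to $\Phi$. Monotone convergence yields \eqref{eq:average}, and hence \eqref{eq:convexmax}. \qed

\begin{thebibliography}{99}

\bibitem{AB}
M.~S.~Ashbaugh and R.~D.~Benguria,
\emph{On Rayleigh's conjecture for the clamped plate and its generalization to three dimensions},
Duke Math. J. \textbf{78} (1995), 1--17.

\bibitem{ABLL}
M.~S.~Ashbaugh, D.~Bucur, R.~S.~Laugesen and R.~Leylekian,
\emph{Fourth order Saint-Venant inequalities: maximizing compliance and mean deflection among clamped plates},
Comm. Math. Phys. \textbf{406} (2025), article 256.

\bibitem{BL}
D.~Bucur and R.~S.~Laugesen,
\emph{Elliptic rearrangement for Poisson equations with mean-zero data},
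arXiv:2610.29783 (2026).

\bibitem{BL2}
D.~Bucur and R.~S.~Laugesen,
\emph{Rayleigh's conjecture for vibrating plates: simpler planar proof and nonlinear extensions},
arXiv:2610.29840 (2026).

\bibitem{DSZ}
G.~Dai, Y.~Sun and Y.~Zhang,
\emph{Rayleigh's conjecture for clamped plates in dimensions four and five},
arXiv:2611.29957 (2026).

\bibitem{FM}
L.~Fontana and C.~Morpurgo,
\emph{Optimal limiting embeddings for $\Delta$-reduced Sobolev spaces in $L^1$},
Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire \textbf{31} (2014), 217--230.

\bibitem{Kristaly}
A.~Krist\'aly,
\emph{Lord Rayleigh's conjecture for vibrating clamped plates in positively curved spaces},
Geom. Funct. Anal. \textbf{32} (2022), 881--937.

\bibitem{LeylekianThesis}
R.~Leylekian,
\emph{Des plaques vibrantes: optimisation spectrale pour l'op\'erateur bilaplacien},
Ph.D. thesis, Aix--Marseille Universit\'e, 2024.

\bibitem{Leylekian26}
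R.~Leylekian,
\emph{Sharp Poincar\'e inequality for $W_0^{2,p}$},
arXiv:2610.37433 (2026).

\bibitem{Nadirashvili}
N.~S.~Nadirashvili,
\emph{Rayleigh's conjecture on the principal frequency of the clamped plate},
Arch. Rational Mech. Anal. \textbf{129} (1995), 1--10.

\bibitem{Suragan}
D.~Suragan,
\emph{Rayleigh's conjecture in dimensions four and five},
arXiv:2611.11250 (2026).

\bibitem{Talenti76}
G.~Talenti,
\emph{Elliptic equations and rearrangements},
Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{3} (1976), 697--718.

\bibitem{Talenti81}
G.~Talenti,
\emph{On the first eigenvalue of the clamped plate},
Ann. Mat. Pura Appl. (4) \textbf{129} (1981), 265--280.

\end{thebibliography}
\end{document}
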